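\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A universal bound and anomalous growth for the travel time variance of elastic rays in three-dimensional billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time $t_P$ which an elastic ray of duration $t$ spends as a compressional wave. The random mode conversion model of Lobkis and Weaver predicts that ${\rm var}(t_P)$ is linear in $t$, and simulations by Ortega, Stringlo and Gorin gave slopes on both sides of the predicted one. We prove two results for the full dynamics of polarized rays, without assuming ergodicity or mixing. First, ${\rm var}(t_P)$ obeys an explicit lower bound for every shape and at all times. For aluminum its asymptotic slope is about one quarter of the Lobkis--Weaver value. Second, for a rectangular block with an inner sphere there is no finite slope: the time average of ${\rm var}(t_P)$ grows at least like $t\log t$.
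\end{abstract}

\maketitle

\section{Introduction}

Coda wave interferometry describes the late response of a solid as a sum over elastic rays~\cite{Sni06}. A change of temperature affects compressional ($P$) and shear ($S$) waves differently. The resulting distortion of the signal is therefore governed by the variance of $t_P$, the time a ray spends in $P$-mode. Lobkis and Weaver~\cite{LW03} calculated this variance by treating mode conversions as independent random events. Their measurements gave slopes at or above the calculated one.

Ortega, Stringlo and Gorin~\cite{OSG} tested that model by Monte Carlo simulation. For a tetrahedron with an inner sphere they found a slope about $25\%$ below the prediction, and concluded that the prediction is not a lower bound. For a rectangular block with an inner sphere they reported a slope more than twice the predicted one. This raises two questions. Is there a lower bound valid for all shapes? And does the slope for the block with inner sphere exist in the limit of long times?

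In this paper we answer the first question with an explicit bound (Theorem~\ref{t1}), and the second in the negative (Theorem~\ref{t2}). Both answers follow from an exact identity, which expresses the variance through the randomness produced at each reflection. We know of no earlier rigorous result of either kind for elastic rays.

Section~\ref{R} defines the ray dynamics and Sec.~\ref{M} recalls the random mode conversion model. The results are derived in Sec.~\ref{N} and compared with earlier work in Sec.~\ref{D}, followed by conclusions in Sec.~\ref{C}. Three appendices contain the estimates needed for Theorem~\ref{t2}.

\section{\label{R}Elastic rays}

The body is bounded, homogeneous and isotropic, with volume $V$ and a piecewise smooth free surface of area $S$. The wave speeds are $c_d>c_s$, and $\kappa=c_d/c_s$. We assume $\kappa^2>2$, that is, a positive Poisson ratio. A ray has a position $\vec x$ and a slowness $\vec p$ with $|\vec p|=1/c$, where $c$ is the speed of its mode. Its velocity is $c^2\vec p$.

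\subsection{Reflection coefficients}

Reflections conserve the tangential slowness $\vec q$. For $|\vec q|<1/c_d$, the flux-normalized amplitudes of the $P$, $SV$ and $SH$ waves are transformed by
\begin{equation}
U=\begin{pmatrix}\sqrt{1-\eta}&\sqrt\eta&0\\-\sqrt\eta&\sqrt{1-\eta}&0\\0&0&1\end{pmatrix},
\end{equation}
up to the signs of the basis vectors~\cite{Ach73}. Here $\eta=1-R_{PP}^2$ is the conversion probability. With $s=\sin^2\vartheta$, where $\vartheta$ is the angle of incidence of the $P$-wave,
\begin{equation}
\eta=\frac{4Y}{(1+Y)^2},\qquad Y=\frac{4s\sqrt{(1-s)(\kappa^2-s)}}{(\kappa^2-2s)^2}.
\label{eta}
\end{equation}
For $|\vec q|>1/c_d$ the reflection is total. Then $U$ is a unitary $2\times2$ matrix, diagonal in the $SV$, $SH$ basis. Its phases play no role below.

\subsection{Classical ray limit}

We use the stochastic dynamics of Ref.~\cite{OSG}. A ray with unit polarization vector $e$ leaves a reflection in mode $m$ with probability $|\Pi_mUe|^2$, where $\Pi_m$ projects on that mode. Its new polarization is the normalized projection.

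The probability of any sequence of branches is a quadratic form in the initial $e$. Expectation values therefore have the form $e^\dagger Ae$. The field $A(\vec x,\vec p)$ is a real number $A_P$ for $P$-rays and a Hermitian $2\times2$ matrix for $S$-rays. At the surface we call the diagonal elements of this matrix $A_V,A_H$, and the off-diagonal one $A_{VH}$. The values before ($-$) and after ($+$) a reflection are related by $A^-=\sum_m\Pi_mU^\dagger A^+U\Pi_m$. For total reflections this is a unitary conjugation. Otherwise,
\begin{align}
\begin{pmatrix}A_P^-\\A_V^-\end{pmatrix}&=K\begin{pmatrix}A_P^+\\A_V^+\end{pmatrix},&
K&=\begin{pmatrix}1-\eta&\eta\\\eta&1-\eta\end{pmatrix},\nonumber\\
A_H^-&=A_H^+,& |A_{VH}^-|&=\sqrt{1-\eta}\,|A_{VH}^+|.
\label{bc}
\end{align}
Below, $\tr$ includes the $P$ component. The trace is the same on both sides of a reflection, while $\tr A^2$ changes by
\begin{align}
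d&=\tr(A^+)^2-\tr(A^-)^2\nonumber\\
&=2\eta(1-\eta)(A_P^+-A_V^+)^2+2\eta|A_{VH}^+|^2.
\label{d}
\end{align}
For total reflections $d=0$.

We use the phase space measure and the flux measure
\begin{equation}
\rmd\mu=\frac{\rmd^3x\,\rmd\Omega}{Zc^3},\qquad \rmd\nu=\frac{\rmd S\,\rmd^2q}{Z},
\end{equation}
where $\rmd\Omega$ is the solid angle and $Z=4\pi V(c_d^{-3}+2c_s^{-3})$. Note that $\nu$ is the same for both modes. Along straight chords $\rmd\mu=\rmd\nu\,\rmd\tau$, with $\tau$ the time of flight. Hence, if a dot denotes the derivative along a chord,
\begin{equation}
\int\dot F\,\rmd\mu=\int(F^--F^+)\,\rmd\nu.
\label{green}
\end{equation}
We write $\la A,B\ra=\int\tr(AB)\,\rmd\mu$, $\|A\|^2=\la A,A\ra$ and $D(A)=\int d\,\rmd\nu$.

All averages refer to the homogeneous initial conditions of Ref.~\cite{OSG}. This is the measure $\mu$ with the identity as polarization density. It contains a fraction
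\begin{equation}
w=\frac1{1+R},\qquad R=2\kappa^3,
\end{equation}
of $P$-rays. We abbreviate
\begin{equation}
W(t)={\rm var}(t_P),\qquad \overline W(t)=\frac1t\int_0^tW(s)\,\rmd s.
\end{equation}

\section{\label{M}Random mode conversion model}

Let $\la F\ra_\vartheta=\int_0^{\pi/2}F\sin2\vartheta\,\rmd\vartheta$. In the model of Ref.~\cite{LW03}, a $P$-ray converts at the rate $\beta$ and an $S$-ray at the rate $\beta/R$, independently of its past. For large $t$ the model gives
\begin{equation}
W(t)\simeq\frac{2R^2}{(1+R)^3}\,\frac t\beta,\qquad
\beta=\frac{c_dS}{4V}\,\la\eta\ra_\vartheta.
\label{LW}
\end{equation}
Our bound will involve the larger rate
\begin{equation}
\beta_*=\frac{c_dS}{4V}\Big\la\frac\eta{1-\eta}\Big\ra_\vartheta.
\end{equation}
It is finite whenever $R_{PP}$ has no zero. This includes all $\kappa\ge2$, since then $Y\le1.54\,\kappa/(\kappa^2-2)^2\le0.77$. For aluminum, $\kappa=635/315$. A hand quadrature of Eq.~(\ref{eta}) gives $\la\eta\ra_\vartheta\approx0.58$ and $\la\eta/(1-\eta)\ra_\vartheta\approx2.3$, so that $\beta/\beta_*\approx0.25$. These decimals are not used in the proofs.

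\section{\label{N}Analytical results}

\subsection{Conversion rates and equipartition ratio}

We first record a standard consequence of unitarity, which is the ray form of Weaver's equipartition law~\cite{Wea82}.

\begin{lemma}\label{l1}
In every body the homogeneous ensemble is stationary. The mean of $t_P$ is $wt$, and the mean number of $P$-to-$S$ conversions per unit time is $w\beta$.
\end{lemma}

{\it Proof.} Start rays on the surface with the measure $\nu$ and the identity as polarization density. Free flight and each branch of a reflection preserve $\nu$. In particular, edges and tangencies are hit with probability zero. The branches feeding a given outgoing ray add up to $\Pi_mUU^\dagger\Pi_m=\Pi_m$. Thus the sequence of chords is stationary, and the sum of their positive durations diverges almost surely. Since $\rmd\mu=\rmd\nu\,\rmd\tau$, the process in continuous time is stationary under $\mu$. Finally, the total flux of $P$-rays is $wc_dS/4V$, so $\int\eta\,\rmd\nu=w\beta$. \hfill$\square$

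\subsection{P-mode occupation time statistics}

Let $f=1-w$ for $P$-rays and $f=-w$ for $S$-rays. Let $h_t$ be the field which gives the expectation of $t_P-wt$ for a given initial state.

\begin{lemma}\label{l2}
For every body and every $t$,
\begin{equation}
W(t)=\|h_t\|^2+\int_0^tD(h_s)\,\rmd s.
\label{id}
\end{equation}
\end{lemma}

{\it Proof.} The field $h_t$ is bounded by $t$ and is Lipschitz in $t$. Moving the starting point along its chord shows that $h_t$ is also Lipschitz along chords, with $\partial_th_t=\dot h_t+f$. At the surface it obeys Eq.~(\ref{bc}). Applying Eq.~(\ref{green}) to $\tr h_t^2$ gives
\[
\partial_t\|h_t\|^2=2\la f,h_t\ra-D(h_t).
\]
By stationarity, $\la f,h_t\ra$ is the integral of the autocorrelation function of $f$ from $0$ to $t$. Hence $2\la f,h_t\ra=W'(t)$, and we integrate over $t$. \hfill$\square$

From now on we fix $t$ and set
\begin{equation}
A=\frac1t\int_0^th_s\,\rmd s,\qquad r=\frac{h_t}t.
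\end{equation}
The field $A$ obeys Eq.~(\ref{bc}), and
\begin{equation}
\dot A=r-f,\qquad |A|\le t.
\label{Adot}
\end{equation}
As $D$ and $\|\cdot\|^2$ are convex, Eq.~(\ref{id}) implies
\begin{equation}
t^2\|r\|^2+tD(A)\le W(t),\qquad \|A\|^2\le\overline W(t).
\label{budget}
\end{equation}

\begin{theorem}\label{t1}
For every body and every $t>0$,
\begin{equation}
{\rm var}(t_P)\ \ge\ \frac{2R^2}{(1+R)^3}\;\frac{t^2}{\beta_*t+2R/(1+R)}.
\label{main1}
\end{equation}
\end{theorem}

{\it Proof.} We may assume $\beta_*<\infty$. Equations~(\ref{green}) and~(\ref{bc}) give
\[
\la f,\dot A\ra=\int(A_P^--A_P^+)\,\rmd\nu=-\int\eta\,(A_P^+-A_V^+)\,\rmd\nu.
\]
By Eq.~(\ref{d}) and the Cauchy--Schwarz inequality,
\[
\la f,\dot A\ra^2\le D(A)\int\frac{\eta\,\rmd\nu}{2(1-\eta)}=\frac{w\beta_*}2\,D(A).
\]
Now $w(1-w)=\|f\|^2=\la f,r\ra-\la f,\dot A\ra$. A second use of Cauchy--Schwarz, together with Eq.~(\ref{budget}), yields
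\[
w^2(1-w)^2\le\Big[\frac{w(1-w)}{t^2}+\frac{w\beta_*}{2t}\Big]W(t),
\]
which is Eq.~(\ref{main1}). \hfill$\square$

For large $t$ the bound is Eq.~(\ref{LW}) with $\beta_*$ in place of $\beta$. For $t\to0$ it reproduces the exact behavior $w(1-w)t^2$.

A simple example shows where the factor $1-\eta$ comes from. Consider $P$ and $SV$ rays in a plate at fixed $\vec q$, with crossing times $\tau_P,\tau_S$ and $P$-fraction $w'=\tau_P/(\tau_P+\tau_S)$. Each crossing adds $\pm(1-w')\tau_P$ to $t_P-w't$. The signs have correlation $(1-2\eta)^k$ at lag $k$. Summing the series gives the slope $2w'(1-w')^2\tau_P(1-\eta)/\eta$. In this system the analogue of Eq.~(\ref{main1}) is asymptotically an equality.

\subsection{\label{NS}Rectangular block with inner sphere}

\begin{theorem}\label{t2}
Let the body be a rectangular block with a spherical cavity, of any radius and position, in its interior. There is $c>0$ such that for all large $t$
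\begin{equation}
\frac{W(t)}t+\frac{\overline W(t)}{t^{21/20}}\ \ge\ c\log t
\label{main2}
\end{equation}
and
\begin{equation}
\frac1t\int_0^tW(s)\,\rmd s\ \ge\ c\,t\log t.
\label{main3}
\end{equation}
In particular, ${\rm var}(t_P)/t$ is unbounded.
\end{theorem}

The source of the logarithm is the free slab below the sphere. A ray with small vertical slowness $\eps$ stays there for a time of order $1/\eps$, with a $P$-fraction different from $w$. The difficulty is to exclude that the rest of the trajectory compensates this excess. We do so by showing that the expected excess $A$ cannot be large on the few rays which enter and leave the slab, unless $D(A)$ or $\|A\|$ is large too.

Let the side walls be $x=0,L_x$ and $y=0,L_y$, and let the floor be $z=0$. The lowest point of the sphere is $(x_0,y_0,z_0)$. Constants $c,C>0$, also those implied by $O(\cdot)$, depend only on the body. We set
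\begin{equation}
\delta=\tfrac1{100},\qquad \rho=t^{-1/3+\delta},\qquad \eps_1=t^{-1+\delta}.
\end{equation}
Only the region $z<z_0+\rho^2$ will be used. The part of the sphere in this region is called the {\it cap}. We unfold the side walls, so that horizontal positions lie on a torus $\mathbb T$ with periods $2L_x$ and $2L_y$.

Let $\Delta=c_s^{-2}-c_d^{-2}$. For $0<b<1/c_d$ and small $\eps>0$ define $a,a',b'>0$ by
\[
a^2+b^2+\eps^2=c_d^{-2},\quad a'^2=a^2+\Delta,\quad b'^2=b^2+\Delta.
\]
The {\it class} $(b,\eps)$ consists of three {\it sheets} of rays, whose slownesses are, up to signs,
\[
P:(a,b,\eps),\qquad X:(a',b,\eps),\qquad Y:(a,b',\eps).
\]
The last two are $S$-rays. Reflections at the $x$-walls couple $P$ with $X$, and those at the $y$-walls couple $P$ with $Y$. We call these reflections {\it nodes}. Since $\Delta>c_d^{-2}$, all other reflections of $X$ and $Y$ at walls or floor are total. A {\it flight} is the specular motion on one sheet between consecutive nodes. We restrict $b$ to a compact interval $I\subset(0,1/c_d)$ on which $c\le\eta\le1-c$ at all nodes. Such an interval exists by Eq.~(\ref{eta}).

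Define a scalar $u$ on the sheets. On $P$ it is $A_P$. On $X$ it is the diagonal element of $A$ in the direction which is $SV$ at the $x$-walls, and likewise on $Y$ with the $y$-walls.

On the sheets we write $\rmd\mu=\eps\,\rmd b\,\rmd\eps\,\rmd\hat\mu$ and $\rmd\nu=\eps\,\rmd b\,\rmd\eps\,\rmd\hat\nu$. For each choice of signs, a change of variables gives on sheet $j$, with speed $c_j$,
\begin{equation}
\rmd\hat\mu=\frac{\lambda_j\,\rmd^3x}{Zc_j^2\,\eps},\quad
\lambda_P=\frac1a,\quad\lambda_X=\frac1{a'},\quad\lambda_Y=\frac b{ab'}.
\label{class}
\end{equation}
The flux $\hat\nu$ through a horizontal plane is thus of order one. A layer of height $h\ge\eps$ has volume and node mass $O(h/\eps)$. For each class define
\[
\cD=\int d\,\rmd\hat\nu,\qquad \cR=\int|r|^2\rmd\hat\mu,\qquad \cB=\int_{\rm cap}u^2\,\rmd\hat\nu.
\]
Here $\cD$ runs over the nodes and the floor, and $\cB$ over both incoming and outgoing rays of the class. Statements about classes are meant almost everywhere.

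\begin{proposition}\label{p1}
There is a compact set $J$ of positive measure in the interior of $I$ such that, for large $t$, $b\in J$ and $1/t\le\eps\le\eps_1$,
\[
\cD+t\cR+\cB\ge c/\eps^2.
\]
\end{proposition}

\begin{proposition}\label{p2}
For large $t$,
\[
\int_J\!\rmd b\!\int_0^{\eps_1}\!\!\cB\,\eps\,\rmd\eps\le C\Big[1+D(A)+\|r\|^2+\frac{\|A\|^2}{t^{21/20}}\Big].
\]
\end{proposition}

These are proved in Appendices~\ref{A2} and~\ref{A3}.

{\it Proof of Theorem~\ref{t2}.} Integrate Proposition~\ref{p1} against $\eps\,\rmd b\,\rmd\eps$. The right side gives $c|J|\delta\log t$. On the left, $\cD+t\cR$ contributes at most $C[D(A)+t\|r\|^2]$, and $\cB$ is controlled by Proposition~\ref{p2}. Equation~(\ref{budget}) then gives Eq.~(\ref{main2}).

Suppose $\overline W(s)\ge s^{21/20}$ for some $s\in[t/2,t]$. Then $\overline W(t)\ge\overline W(s)/2\ge ct^{21/20}$. Otherwise Eq.~(\ref{main2}) gives $W(s)\ge cs\log s$ throughout $[t/2,t]$. In both cases Eq.~(\ref{main3}) holds. \hfill$\square$

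\section{\label{D}Discussion}

\subsection{Related results}

Growth like $t\log t$ is familiar from the displacement in the planar Lorentz gas with infinite horizon~\cite{Ble92,SV07}. For higher dimensions, the $1/t$ tail of the free path was conjectured by Dettmann~\cite{Det12} and proved in Ref.~\cite{NSV}, where the step to superdiffusion rests on an assumed decay of correlations. See Ref.~\cite{S3} for recent work in three dimensions. The idea that free slabs produce a logarithm comes from this literature, which concerns deterministic motion with a single speed. The proof given here uses no decay of correlations and no hyperbolicity. It uses the randomness of mode conversion instead.

Lower bounds on variances by means of test functions go back to Mazur~\cite{Maz69}. Equation~(\ref{budget}) is a finite-time relative of the resolvent method for superdiffusive particle systems~\cite{LQSY,Set}. Like Eq.~(\ref{main3}), that method gives bounds averaged over time. The three coupled directions of Sec.~\ref{NS} occur in Biswas' study of ray splitting in a square~\cite{Bis96}. The averaging in Appendix~\ref{A3} is a form of the standard argument for the transience of the lattice $\mathbb Z^3$.

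\subsection{Consequences and limitations}

Theorem~\ref{t1} restores the lower bound which the experiments suggested, with a smaller constant. The lowest slope of Ref.~\cite{OSG}, about $0.75$ times the model value, is compatible with the bound of about $0.25$. Theorem~\ref{t2} applies to the very block with inner sphere simulated there. The slope reported for it can only be an effective value for a finite range of times.

Lemma~\ref{l1} disagrees with a further finding of Ref.~\cite{OSG}. There, the energy ratio of the homogeneous ensemble drifts from $16.384$ to $14.685$ and $9.5$ in the two blocks. Under the stated reflection rules it is exactly constant. We have not identified the origin of the drift, so numerical comparisons with those simulations call for care.

Both theorems are lower bounds within the ray model, which ignores diffraction. Theorem~\ref{t1} is empty when $\beta_*=\infty$, and we do not know whether a bounded body attains it. For Theorem~\ref{t2} we have no matching upper bound and no sharp constant. The pointwise bound $W(t)\ge ct\log t$ follows from Eq.~(\ref{main2}) if $W(t)=O(t^{21/20})$, which we expect but have not proved.

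\section{\label{C}Conclusions}

The variance of the $P$-mode travel time is bounded below, for every shape, by an explicit expression in the material constants, the ratio $S/V$ and the time. In a block with an inner sphere it grows faster than linearly in the time average, so the linear law of the random mode conversion model fails there for any choice of rates. Whether the two tetrahedra of Ref.~\cite{OSG} have a finite slope remains open.

\appendix

\section{\label{A1}Change of $u$ along a ray}

The following estimates hold for $b\in I$ and $\eps\le C\rho$. They are valid in either direction of time.

(i) At a node, $c\le\eta\le1-c$. By Eqs.~(\ref{bc}) and~(\ref{d}), the four values of $u$ differ by $O(\sqrt d)$, and $A^\pm_{VH}=O(\sqrt d)$. A $P$-ray meets the floor and the cap at grazing incidence, where $\eta\le1/2$. There too, $u$ jumps by $O(\sqrt d)$. Between its reflections, $\dot u=r-f$.

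(ii) For a complete $S$-flight of duration $\tau$ between nodes $1$ and $2$,
\begin{equation}
u_2^--u_1^+=-f\tau+O\Big(\eps\sqrt{d_1}+\eps\sqrt{d_2}+\int|r|\Big).
\label{flight}
\end{equation}
To see this, transport all matrices to one frame, using the unitaries of the boundedly many total reflections on the way. By Eq.~(\ref{Adot}), $A$ then changes by $-f\tau+O(\int|r|)$. For $\eps=0$ the $SV$ direction at a node is horizontal, and it is an eigenvector of all these reflections. So the two $SV$ projectors $(1+\vec e_i\cdot\vec\sigma)/2$, with $\vec\sigma$ the Pauli matrices, have unit vectors $\vec e_1,\vec e_2$ at an angle $\theta=O(\eps)$.

We have $\vec e_2-\vec e_1=\tan(\theta/2)(\vec t_1+\vec t_2)$ with unit vectors $\vec t_i\perp\vec e_i$. For a matrix $m_0+\vec m\cdot\vec\sigma$, the two diagonal elements therefore differ by at most
\[
\tan(\theta/2)\,\big(|\vec m\times\vec e_1|+|\vec m\times\vec e_2|\big).
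\]
The terms in brackets are the moduli of the off-diagonal elements in the two bases. By (i) they are $O(\sqrt{d_1}+\sqrt{d_2}+\int|r|)$. This proves Eq.~(\ref{flight}).

(iii) For part of an $S$-flight, the same comparison of projectors and $|A|\le t$ show that $u$ changes by $-f\tau+O(\eps t+\int|r|)$. The normal on the cap is within $O(\rho)$ of the vertical. An $S$-ray is totally reflected there, and for the same reason $u$ jumps by $O(\rho t)$.

\section{\label{A2}Proof of Proposition~\ref{p1}}

Write $M^2=\cD+t\cR+\cB$. We first find a height just above $z_0$ at which $u$ is small, and then balance the change of $u$ across the slab.

\subsection{Choice of $J$}

Let $\gamma_1=L_xb/(L_ya)$ and $\gamma_2=L_xb/(L_ya')$, and let $\|\cdot\|_{\mathbb Z}$ be the distance to the nearest integer. At $\eps=0$ the analytic functions $1,\gamma_1,\gamma_2$ of $b$ are linearly independent. Schmidt's theorem (see Ref.~\cite{KM98}, Sec.~1) then states that, for almost every $b$, there is $c(b)>0$ with
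\[
\max_i\|k\gamma_i\|_{\mathbb Z}\ge c(b)\,k^{-1/2-\delta}\quad\text{for all }k\ge1.
\]
Choose $J$ of positive measure on which $c(b)$ is bounded below. By inhomogeneous transference (Ref.~\cite{Cas57}, Ch.~V, Theorem~XVII), the numbers $i\gamma_1+j\gamma_2$ with $0\le i,j\le Cs^{-1/2-\delta}$ are $s$-dense modulo one, for all small $s$. We use this with $s$ a small multiple of $\rho$. Passing to $\eps\le\eps_1$ shifts these numbers by $O(\rho^{-1/2-\delta}\eps_1^2)=o(\rho)$, which is harmless.

\subsection{A height at which $u$ is small}

Fix the signs of the slowness. From a node on an $x$-wall, move in a straight unfolded line to the next $x$-wall, either on sheet $P$ or on sheet $X$. These two moves are commuting translations which preserve $\hat\nu$. A move is {\it blocked} if its segment crosses the sphere. Assign to each move the cost
\[
E=(\eps t)^2+\sum d+\int|r|^2+\sum_{\rm cap}u^2.
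\]
The first sum runs over its nodes, including both ends. The last sum runs over the entry and exit points of a blocked move, and the integral omits the part inside the sphere. By Appendix~\ref{A1} and $\eps t\ge1$, the change of $u$ in any move is $O(\sqrt E)$. For a blocked move, $u$ itself is $O(\sqrt E)$ at both ends.

Start from a node whose height is within $O(\eps)$ of the middle third of $(z_0,z_0+\rho^2)$. Consider the grid generated by up to $n=\lceil C\rho^{-1/2-\delta}\rceil$ moves of each type. Its heights vary by $O(n\eps)=o(\rho^2)$, and at these heights the cap has a horizontal radius of at least $c\rho$. Making $2i$ moves on $P$ and $2j$ on $X$ restores $x$ modulo $2L_x$ and shifts $y$ by $\pm2L_y(i\gamma_1+j\gamma_2)$. By the choice of $J$, some $P$-move in the grid is blocked.

The effective resistance between any two vertices of an $n\times n$ grid is $O(\log n)$~\cite{LP16}. Hence at the starting node
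\[
u^2\le C\log n\sum_{\rm grid}E.
\]
Integration over the starting nodes gives
\[
\int u^2\,\rmd\hat\nu\le Cn^2\log n\,\big[M^2+(\rho^2/\eps)(\eps t)^2\big].
\]
Every point of the three sheets is joined to an $x$-node or to the cap by a path of bounded length, with at most one change of sheet. These paths have bounded overlap. So the same bound holds for $\int u^2\rmd\hat\mu$ over the middle third. By Eq.~(\ref{class}), there is a height $z_1$ in that third with
\begin{align}
\int_{z=z_1}u^2\,\rmd\hat\nu&\le Cn^2\log n\,\Big[\frac\eps{\rho^2}M^2+(\eps t)^2\Big]\nonumber\\
&\le C(M^2+t).
\label{level}
\end{align}
The last step uses $n^2\eps_1/\rho^2\le Ct^{-4\delta/3}$ and $\eps t\le t^\delta$.

\subsection{Balance across the slab}

Consider the auxiliary walk on the three sheets which changes sheet with probability $\eta$ at each node, and nowhere else. Define a weight $0\le G\le1$ as follows. Below $z_0$, put $G=1$. For a descending ray above $z_0$, let $G$ be the probability that the walk reaches the height $z_0$ without touching the sphere. For an ascending ray use the time-reversed walk.

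The weight is constant along flights. At nodes, $G^+=KG^-$ for ascending rays and $G^-=KG^+$ for descending rays. The flux of $G$ is conserved at nodes. Therefore its total flux on the cap and through the plane $z=z_1$ is $O(1)$.

Cut the flights at the cap and at $z=z_1$. Let $Q$ be the integral of $G\,(u_{\rm end}-u_{\rm start})$ over all flights below $z_1$, with respect to $\hat\nu$. We evaluate $Q$ in two ways.

First, Appendix~\ref{A1} gives
\begin{equation}
Q=-\int Gf\,\rmd\hat\mu+O(M+\eps t).
\label{Q1}
\end{equation}
Indeed, by Cauchy--Schwarz, $\int|r|\rmd\hat\mu\le C(\cR/\eps)^{1/2}\le CM$, because $1/\eps\le t$. The node errors in Eq.~(\ref{flight}) add up to $O(\sqrt{\eps\cD})$, and the jumps at the floor to $O(\sqrt\cD)$. The incomplete flights have weight $O(1)$ and contribute $O(\eps t)$.

The region above $z_0$ adds only $O(\rho^2/\eps)$ to the integral in Eq.~(\ref{Q1}). By Eq.~(\ref{class}) and $1-w=2\kappa^3w$, the slab contributes
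\[
\int_{z<z_0}f\,\rmd\hat\mu=\frac{8L_xL_yz_0\,w}{Zc_s^2\,a\,\eps}\Big(2\kappa-\frac a{a'}-\frac b{b'}\Big)\ge\frac c\eps.
\]
The bracket exceeds $2(\kappa-1)$, since $a<a'$ and $b<b'$.

Second, we group the terms of $Q$ by end points. A node contributes $G^-\!\cdot u^--G^+\!\cdot u^+$, where $u^-=Ku^+$. This vanishes below $z_0$ and for ascending rays. For descending rays it equals
\[
-2\eta(1-\eta)\,(G_P^+-G_S^+)(u_P^+-u_S^+).
\]
At such a node $2\eta(1-\eta)(G_P^+-G_S^+)^2=|G^+|^2-|G^-|^2$. The integral of this expression telescopes along the flights. It is at most the descending flux of $G^2$ through $z=z_0$, which is $O(1)$. By Cauchy--Schwarz, the nodes contribute $O(\sqrt\cD)$. The cap contributes $O(\sqrt\cB)$, since $G^2\le G$. By Eq.~(\ref{level}), the plane $z=z_1$ contributes $O(M+\sqrt t)$.

Comparing the two evaluations gives $c/\eps\le C(M+\sqrt t+\eps t)$. Since $1/\eps\ge t^{1-\delta}$, we obtain $M\ge c/\eps$ for large $t$. \hfill$\square$

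\section{\label{A3}Proof of Proposition~\ref{p2}}

Let $\Theta$ be the set of rays arriving at the cap in a class with $b\in J$ and $\eps\le\eps_1$. We bound $\int_\Theta u^2\rmd\nu$ by following these rays after their specular reflection. The rays leaving the cap are treated in the same way, going backward in time.

\subsection{The reflected rays}

The unit normal $\vec n$ on the cap, pointing into the sphere, has a horizontal part $\vec\xi$ with $|\vec\xi|\le C\rho$. On $\Theta$ we have $0<\vec p\cdot\vec n\le C\rho$. The reflected slowness $\vec p\,'=\vec p-2(\vec p\cdot\vec n)\vec n$ thus lies on the same type of sheet in a new class. Its parameter $b$ has changed by $O(\rho^2)$ and is still in $I$, and its $\eps$ is at most $C\rho$. From here on, $(b,\eps)$ denotes this new class.

For fixed $\vec p\,'$, consider $p_z=p_z'-2(\vec p\,'\cdot\vec n)n_z$ as a function of $\vec\xi$. Its derivative along the horizontal direction of $\vec p\,'$ has modulus at least $c$, and its gradient is bounded. The condition $|p_z|\le\eps_1$ therefore confines $\vec\xi$ to within $C\eps_1$ of a curve of length $C\rho$. Including the cosine of incidence, the flux of $\Theta$ per unit $\rmd b\,\rmd\eps$ is at most
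\begin{equation}
C\rho^2\eps_1=Ct^{-5/3+3\delta}.
\label{flux}
\end{equation}

Put $\alpha_1=(1-a/a')/2$ and $\alpha_2=(1-b/b')/2$. We call a class {\it good} if $\eps\ge t^{-1/3-3\delta}$ and
\begin{equation}
\|k\alpha_i\|_{\mathbb Z}\ge t^{-5\delta}/k\qquad(1\le k\le t,\ i=1,2).
\label{dio}
\end{equation}
Both $|\partial_b\alpha_i|$ are bounded above and below on $I$. For each $\eps$, Eq.~(\ref{dio}) thus fails on a set of $b$ of measure $O(t^{-5\delta}\log t)$. The remaining classes have total measure $O(t^{-1/3-3\delta})$. By Eq.~(\ref{flux}) they carry a flux $O(t^{-2})$. Since $|u|\le t$, they contribute $O(1)$ to $\int_\Theta u^2\rmd\nu$.

In a good class the reflected ray descends, because $p_z'\le\eps_1<\eps$. It passes below $z_0$ within a distance $O(\rho^2/\eps)=o(1)$, before it can reach a wall. It does not meet the sphere again on its way to the floor.

\subsection{A lattice of parallel rays}

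Fix a good class, the sheet of the reflected ray, and the signs, which we take to be positive in $x$ and $y$. Label a descending $P$-ray by $\zeta\in\mathbb T$ if its horizontal position at height $z_0-\eps\sigma$ is $\zeta+\sigma(a,b)$. Let $\phi(\zeta,k)$ be the value of $u$ on this ray at $\sigma=\sigma_0+k$, for $0\le k<N=\lfloor z_0/2\eps\rfloor$. Here $\sigma_0$ is a large constant. Note that $c/\rho\le N\le Ct^{1/3+3\delta}$.

Follow the ray to its next $x$-node, make one flight on sheet $X$, and return to sheet $P$. The flight advances $x$ by $L_x$ and $\sigma$ by $L_x/a'$. It therefore changes the label by $\omega_1=(2L_x\alpha_1,0)$. Likewise, a $Y$-flight changes it by $\omega_2=(0,2L_y\alpha_2)$.

Let $\nabla\phi$ collect the differences of $\phi$ under the shifts $\zeta\to\zeta+\omega_1$, $\zeta\to\zeta+\omega_2$ and $k\to k+1$. Each difference is taken along a path of bounded length, made of pieces of $P$-rays and complete $S$-flights. These paths have bounded overlap. Parts (i) and (ii) of Appendix~\ref{A1} give
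\begin{align}
{\cal E}:=\sum_k\int_{\mathbb T}|\nabla\phi|^2&\le C\big(\eps^{-1}+\cD+\cR\big),\label{E}\\
{\cal F}:=\sum_k\int_{\mathbb T}\phi^2&\le C\Big(\eps^{-1}+\cD+\cR+\!\int\!|A|^2\rmd\hat\mu\Big).\label{F}
\end{align}

Give each reflected ray from $\Theta$ a label. A $P$-ray has its own label. An $S$-ray takes the label of the $P$-ray leaving its first node. This map is injective and carries $\hat\nu$ to a constant multiple of $\rmd\zeta$, with the constant of order one. Let $\Sigma\subset\mathbb T$ be its image.

By Appendix~\ref{A1}, the value of $u$ on $\Theta$ differs from $\phi(\zeta,0)$ by $O(\rho t+\sum\sqrt d+\int|r|)$, taken along a path of bounded length. Equation~(\ref{flux}) gives $(\rho t)^2\nu(\Theta)\le Ct^{-2/3+6\delta}$. The square of the difference therefore integrates to at most $C[1+D(A)+\|r\|^2]$. It remains to bound $\int_\Sigma\phi(\zeta,0)^2\rmd\zeta$.

The point at which a reflected ray crosses $z=z_0$ depends on $\vec\xi$ with Lipschitz constant $C(1+\rho/\eps)\le Ct^{4\delta}$. The change of sheet adds an affine map of bounded norm. So $\Sigma$ lies within $Ct^{-1+5\delta}$ of a curve of length $Ct^{-1/3+5\delta}$.

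Let $n\le t^{1/2}$. By Eq.~(\ref{dio}), the points $i\omega_1+j\omega_2$ with $0\le i,j<n$ are at mutual distances of at least $ct^{-5\delta}/n$. This exceeds the width of $\Sigma$. Hence the corresponding translates of $\Sigma$ cover any point at most
\begin{equation}
m(n)=C\big(1+n\,t^{-1/3+10\delta}\big)
\end{equation}
times.

\subsection{Averaging over the lattice}

Let $\phi_n(\zeta)$ be the mean of $\phi(\zeta+i\omega_1+j\omega_2,k)$ over the box $0\le i,j<n$, $0\le k<n'$, where $n'=\min(n,N)$. Then $\phi_1=\phi(\cdot,0)$. The discrete Poincar\'e inequality on the box belonging to $2n$ gives
\[
|\phi_n-\phi_{2n}|^2\le\frac{Cn^2}{n^2n'}\sum_{\rm box}|\nabla\phi|^2.
\]
We integrate over $\Sigma$ and use $1/n'\le1/n+C\rho$. For $2n\le t^{1/2}$ this yields
\[
\int_\Sigma|\phi_n-\phi_{2n}|^2\le C\,\frac{m(2n)}{n'}\,{\cal E}\le C\Big(\frac1n+t^{-1/6+11\delta}\Big){\cal E}.
\]
Let $n_*$ be the largest power of two not exceeding $t^{1/2}$. Summing the square roots over $n=1,2,4,\dots,n_*/2$ gives $\int_\Sigma|\phi_1-\phi_{n_*}|^2\le C{\cal E}$. Since $n_*>N$, we also have
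\[
\int_\Sigma\phi_{n_*}^2\le\frac{m(n_*)}{n_*^2N}\,{\cal F}\le Ct^{-7/6+11\delta}{\cal F}\le Ct^{-21/20}{\cal F}.
\]
Thus $\int_\Sigma\phi_1^2\le C({\cal E}+t^{-21/20}{\cal F})$. Insert Eqs.~(\ref{E}) and~(\ref{F}), sum over sheets and signs, and integrate against $\eps\,\rmd b\,\rmd\eps$ over the good classes. This gives the stated bound. \hfill$\square$

\end{document}
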